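\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\api}{\mathrm{a}\pi}
\newcommand{\apif}{\mathrm{a}\pi^{\mathrm{if}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\init}{\mathit{init}}
\newcommand{\look}{\mathit{look}}
\newcommand{\mrg}{\mathit{merge}}
\newcommand{\fetch}{\mathit{fetch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\co}[1]{\overline{\mathit{#1}}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\ite}[3]{\mathbf{if}~#1~\mathbf{then}~#2~\mathbf{else}~#3}

\title{A Characterisation of the Languages Encodable\\ in CCS and the Asynchronous $\pi$-Calculus}
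\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which languages have a computable compositional translation into finitary
CCS, or into the asynchronous $\pi$-calculus, that is valid up to divergence-preserving branching
barbed bisimilarity with success barbs, or up to any coarser equivalence. The essential condition is
that the language has an interpreter that reads a subterm only when that subterm is allowed to run.
As a consequence, much of the expressiveness hierarchy collapses. CCS and CSP are equally
expressive, and mixed choice, joins, process passing and Mobile Ambients all translate into the
asynchronous $\pi$-calculus without matching. Mismatch does not. Once it is added, every effective
calculus with persistent success has an encoding that meets all five criteria of Gorla.
\end{abstract}

\section{Introduction}

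Van Glabbeek \cite{vG12,vG18} calls one language at least as expressive as another if the latter
has a valid translation into the former. For process calculi this amounts to a compositional
translation that sends each process to an equivalent one. The purpose of this definition, and of
the related one by Gorla \cite{Go10}, is to rank calculi such as CCS, CSP and the $\pi$-calculus.

For weak equivalences the ranking has mostly been studied one pair of calculi at a time, and
central cases have resisted. The encodings of CSP into the asynchronous $\pi$-calculus in
\cite{HWPN15} need a top-level context, and so are not compositional. The encoding of Mobile
Ambients into the $\pi$-calculus in \cite{Br18} may introduce loops. General completeness theorems
exist \cite{dS85,vG94,Ro15}, but their targets have multiway synchronisation built in.

Here I characterise all languages that can be computably translated into finitary CCS or into the
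asynchronous $\pi$-calculus $\api$. The results hold up to divergence-preserving branching barbed
bisimilarity, the finest of the weak equivalences proposed in \cite{vG18}.
\begin{itemize}
\item A language translates into CCS iff it has an effective \emph{lazy interpreter}. It translates
  into $\api$ iff it has one that never withdraws a barb (Theorem~\ref{thm:main}).
\item Every language with a \emph{structural} reduction semantics has an effective lazy interpreter.
  This covers CSP, a wide class of GSOS languages with negative premises, the $\pi$-calculus with
  mixed choice, matching, polyadic synchronisation and joins, process passing, and Mobile Ambients.
  None of these is more expressive than CCS, and those with persistent barbs are no more expressive
  than $\api$ (Corollary~\ref{cor:collapse}).
\item Mismatch, and priority over internal steps, admit no lazy interpreter. With mismatch, $\api$
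  encodes \emph{every} effective calculus with persistent barbs, and the encoding satisfies all of
  Gorla's criteria (Theorem~\ref{thm:top}).
\end{itemize}

Turing completeness does not suffice for these results. A compositional translation cannot put an
interpreter around the whole program. The translation of a subterm cannot tell whether it is the
whole program, so once released it may reduce, diverge and report success on its own. My
construction accepts this. Each subterm starts interpreting itself, and between any two steps it
offers to hand over its current state to whoever released it.

The barbs in this paper are finitely many success constants, as in \cite[Section~17]{vG18} and
\cite{Go10}, and contexts may capture names. The translations are sequential, and make no attempt to
preserve distribution.

\paragraph{Overview of the paper}
Section~\ref{sec:lang} fixes the framework. Section~\ref{sec:lazy} defines lazy interpreters and
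states the characterisation. Section~\ref{sec:stacks} shows that interpreters can be pulled back
along translations, and Section~\ref{sec:structural} constructs them for structural languages.
Together these give necessity. Sections~\ref{sec:net}--\ref{sec:api} give sufficiency, by turning an
interpreter into a network of register machines and implementing that network in CCS and $\api$.
Section~\ref{sec:collapse} derives the collapse, Section~\ref{sec:sep} shows where it ends, and
Section~\ref{sec:top} treats mismatch. Sections~\ref{sec:rel1} and~\ref{sec:rel2} discuss related work.

\section{Languages and valid translations}\label{sec:lang}

Fix a finite nonempty set $\Omega$ of \emph{barbs}. A \emph{system} is a set of states with a
reduction relation $\rightarrow$ and a set of barbs for each state. Write $\Rightarrow$ for the
reflexive and transitive closure of $\rightarrow$. The \emph{weak barbs} of a state are the barbs of
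the states reachable from it. A system is \emph{persistent} if each reduct of a state has all barbs
of that state. States of different systems are compared in their disjoint union.

\begin{definition}[\cite{vG18}]\label{df:bbb}
\emph{Divergence-preserving branching barbed bisimilarity}, here written $\approx$, is the largest
symmetric relation such that $P\approx Q$ implies:
\begin{enumerate}
\item if $P$ has barb $\omega$, then $Q\Rightarrow Q^\dagger\approx P$ for some $Q^\dagger$ with barb $\omega$;
\item if $P\rightarrow P'$, then $Q\Rightarrow Q^\dagger\approx P$ for some $Q^\dagger$ such that
  $Q^\dagger$ or one of its reducts is related to $P'$;
\item if $P=P_0\rightarrow P_1\rightarrow\cdots$ is infinite, then some reduct of $Q$ is related to some $P_k$.
\end{enumerate}
\end{definition}
This is an equivalence \cite{GLT09}. It contains strong barbed bisimilarity, which matches barbs and
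single reductions exactly. Related states have the same weak barbs, and if one has an infinite
reduction sequence then so has the other. Throughout, $\sim$ is an arbitrary equivalence
containing~$\approx$.

\begin{lemma}\label{lem:map}
Let $\varphi$ map the states of one system to those of another, and let the reductions of the first
be divided into \emph{silent} and \emph{proper} ones. Suppose that
\begin{enumerate}
\item[(a)] $\varphi(a)=\varphi(a')$ for silent $a\rightarrow a'$, and $\varphi(a)\rightarrow\varphi(a')$
  for proper $a\rightarrow a'$, and each barb of $a$ is a barb of $\varphi(a)$;
\item[(b)] there is no infinite sequence of silent reductions;
\item[(c)] if $a$ has no silent reduction, then it has all barbs of $\varphi(a)$, and each reduct of
  $\varphi(a)$ is the image of a reduct of $a$.
\end{enumerate}
Then $a\approx\varphi(a)$ for all $a$.
\end{lemma}
\begin{proof}
Consider the symmetric closure of the graph of $\varphi$. For a pair $(a,\varphi(a))$, Clauses 1 and 2
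follow from (a). For Clause 3 take the first proper reduction of the sequence, which exists by (b).
For a pair $(\varphi(a),a)$, follow silent reductions from $a$ as long as possible. This leads to an
$a^\dagger$ with the same image, and (c) gives Clauses 1 and 2. For Clause 3 take a silent reduction
of $a$ and $k=0$ if there is one, and otherwise use (c) with $k=1$.
\end{proof}
A system is strongly bisimilar to its unfolding into a tree. So in applications of this lemma both
$\varphi$ and the division of the reductions may depend on the path taken from an initial state.

A \emph{language} $\fL$ has a decidable set of operators with computable finite arities. \emph{Terms}
are built from operators and variables. The closed terms, called \emph{processes}, form a system.
$E[\rho]$ is the result of replacing the variables in $E$ according to $\rho$. These are closed-term
languages in the sense of \cite{vG18}. Infinite behaviour is specified by replication or by
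recursively defined constants.

Name binders such as $x(y).\_$ and $(\nu y)\_$ count as ordinary operators, so that filling in a
variable may capture names. This is the convention of \cite{Go10}, and of the usual definition of
congruence for the $\pi$-calculus \cite{SW01}. A footnote in \cite{vG18} allows bound names to be
renamed instead. My translations into $\pi$-calculi do use capture. In CCS and CSP the question does
not arise.

\begin{definition}
A \emph{translation} $\fT$ from $\fL$ into $\fL'$ assigns to each $n$-ary operator $f$ of $\fL$ an
$\fL'$-term $\fT_f$ with variables among $X_1,\dots,X_n$. It extends to terms by $\fT(X)=X$ and
\[\fT(f(E_1,\dots,E_n))=\fT_f[\fT(E_1),\dots,\fT(E_n)].\]
It is \emph{valid up to} $\sim$ if $\fT(P)\sim P$ for each process $P$, and \emph{computable} if
$f\mapsto\fT_f$ is.
\end{definition}
Such a translation is valid in the sense of \cite{vG18}, with semantic translation
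$\{(\fT(P),P)\}$. By \cite[Sections~12 and~15]{vG18} no generality is lost by building in
compositionality.

The two target languages are finitary CCS \cite{Mi89} and the asynchronous $\pi$-calculus
\cite{HT91,Bo92}:
\[\begin{array}{lrcl}
\mathrm{CCS}: & E &::=& X ~\mid~ \nil ~\mid~ \omega ~\mid~ \alpha.E ~\mid~ E+E ~\mid~ E|E ~\mid~ E\backslash L ~\mid~ E[\phi] ~\mid~ A\\
\api: & E &::=& X ~\mid~ \nil ~\mid~ \omega ~\mid~ \bar xy ~\mid~ x(y).E ~\mid~ E|E ~\mid~ (\nu x)E ~\mid~ {!E}.
\end{array}\]
Here $\omega\in\Omega$, the set $L$ is finite, the relabelling $\phi$ changes finitely many names, and
each constant $A$ comes with a finite guarded system of closed defining equations. Reductions are
the usual ones, which in CCS are the $\tau$-transitions. The constant $\omega$ has no transitions. A
process has barb $\omega$ if, after unfolding constants, $\omega$ occurs in it outside all prefixes.
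Thus $\api$ is persistent. CCS is not, as $\omega+\tau.\nil\rightarrow\nil$.

\section{Lazy interpreters}\label{sec:lazy}

Positions in a term are sequences of argument numbers, with $\varepsilon$ the root, and $P|_u$ is the
subterm at position $u$. The \emph{head} of a process is its outermost operator. A \emph{morphism}
between systems is a map that preserves reductions and barbs. It need not reflect them.

An interpreter for $P$ starts out knowing only the head of $P$. It may ask about an unread subterm,
but only in a state that can do whatever that subterm can do on its own. The reply may be any
state of the interpreter for that subterm.

\begin{definition}\label{df:lazy}
A \emph{lazy interpreter} for $\fL$ up to $\sim$ consists of
\begin{itemize}
\item a set of \emph{codes} $s$, each with a finite prefix-closed set $V(s)\ni\varepsilon$ of \emph{visited} positions;
\item partial functions $\init$, $\look$ and $\mrg$;
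\item for each process $P$ a system $G_P$ with a state $g_P\sim P$, and a partial map $\den{\cdot}_P$ from
  codes to states of $G_P$. The codes in its domain are the \emph{$P$-codes}. They visit only positions of $P$.
\end{itemize}
If $P$ has head $f$, then $\den{\init(f)}_P=g_P$ and $V(\init(f))=\{\varepsilon\}$. For each $P$-code $s$,
the value $\look(s)$ is defined and is one of the following.
\begin{description}
\item[An answer] $(B;s_0,\dots,s_{m-1})$ with $m\geq0$. Then $B$ is the set of barbs of $\den{s}_P$, its
  reducts are exactly the $\den{s_j}_P$, and $V(s_j)=V(s)$.
\item[A question] $u$. Then $u$ is a position of $P$ outside $V(s)$ whose parent is in $V(s)$. There
  is a morphism $h:G_{P|_u}\rightarrow G_P$ with $h(g_{P|_u})=\den{s}_P$ such that, for each $P|_u$-code $r$,
  \[\den{\mrg(s,r)}_P=h(\den{r}_{P|_u}) \qquad\mbox{and}\qquad V(\mrg(s,r))=V(s)\cup uV(r).\]
\end{description}
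The interpreter is \emph{effective} if codes are natural numbers and the three functions are partial
computable. It is \emph{persistent} if all $G_P$ are.
\end{definition}
The three functions do not take $P$ as an argument, so all their knowledge of $P$ enters through
$\init$. I identify finite objects with numbers coding them.

\begin{theorem}\label{thm:main}
Let $\fL$ be a language and $\sim$ an equivalence containing $\approx$.
\begin{enumerate}
\item $\fL$ has a computable translation into CCS that is valid up to $\sim$ iff it has an effective
  lazy interpreter up to $\sim$.
\item $\fL$ has a computable translation into $\api$ that is valid up to $\sim$ iff it has an effective
  and persistent lazy interpreter up to $\sim$.
\end{enumerate}
In both cases the translation can be chosen such that each $X_i$ occurs exactly once in $\fT_f$.
\end{theorem}
The proof is completed in Section~\ref{sec:collapse}.

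\section{Interpreters can be pulled back along translations}\label{sec:stacks}

Fix a lazy interpreter, and a morphism $h$ for each process $P$ and each $P$-code with a question.
Questions can be resolved by calling the interpreter recursively.

\begin{definition}
A \emph{stack} for $P$ is a sequence $\sigma=s_1\cdots s_d$ of codes, $d\geq0$, such that $\look(s_i)$ is a
question $u_i$ for $i<d$, and each $s_i$ is a $P|_{w_i}$-code, where $w_i=u_1\cdots u_{i-1}$. With $h_i$
the morphism belonging to $s_i$, put
\[\den{\sigma}_P=(h_1\circ\cdots\circ h_{d-1})(\den{s_d}_{P|_{w_d}})\qquad\mbox{and}\qquad V(\sigma)=\textstyle\bigcup_i w_iV(s_i).\]
The empty stack denotes $g_P$ and \emph{asks for} $\varepsilon$. A stack with $\look(s_d)=u$ asks for
$w_du$. There are three kinds of \emph{moves}.
\begin{description}
\item[Push.] If $\sigma$ asks for $w$, append $\init(f)$, where $f$ is the head of $P|_w$.
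\item[Pop.] If $d\geq2$ and $\look(s_d)$ is an answer, replace $s_{d-1}s_d$ by $\mrg(s_{d-1},s_d)$.
\item[Step.] If $\look(s_d)$ is an answer, replace $s_d$ by one of the codes listed in it.
\end{description}
The barbs of $\sigma$ are those listed in $\look(s_d)$ if this is an answer. Other stacks have none.
\end{definition}

\begin{lemma}\label{lem:stack}
The map $\sigma\mapsto\den{\sigma}_P$ satisfies the hypotheses of Lemma~\ref{lem:map}, with pushes and pops
silent and steps proper.
\end{lemma}
\begin{proof}
A push preserves the denotation because $h(g_{P|_u})=\den{s}_P$, and a pop does so by the equation
for $\mrg$. The rest of (a) holds because $h_1\circ\cdots\circ h_{d-1}$ is a morphism.

Pops and steps leave $V(\sigma)$ unchanged. A push adds the position asked for. That position is new,
since it extends each $w_iu_i$, while $u_i\notin V(s_i)$ and $V(s_i)$ is prefix-closed. As $P$ is finite,
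any sequence of moves contains finitely many pushes, and hence finitely many pops. This gives (b).
A stack that allows neither is a single code with an answer, which gives (c).
\end{proof}

A \emph{prefix} is a term $C$, other than a variable, in which a variable at position $u$ is named
$X_u$. Let $\op(C)$ be the set of positions of its operators. It is a prefix \emph{of} $P$, and $P$ is an
\emph{instance} of $C$, if $P=C[\rho]$ for some $\rho$. In that case $\rho(X_u)=P|_u$. Write $E^u$ for $E$
with each $X_v$ renamed into $X_{uv}$, and $C[u:=D]$ for the prefix obtained by substituting $D^u$ for $X_u$.

\begin{proposition}\label{pr:pull}
Let $\fT$ be a translation from $\fL$ into $\fL'$ that is valid up to $\sim$. If $\fL'$ has a lazy
interpreter up to $\sim$, then so has $\fL$. Persistence is inherited, and so is effectiveness if $\fT$
is computable.
\end{proposition}
\begin{proof}
Take $G_P=G_{\fT(P)}$ and $g_P=g_{\fT(P)}\sim\fT(P)\sim P$. A $P$-code is a pair $(C,\sigma)$, with $C$ a
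prefix of $P$ and $\sigma$ a stack for $\fT(P)$ such that $V(\sigma)\subseteq\op(\fT(C))$. It denotes
$\den{\sigma}_{\fT(P)}$ and visits $\op(C)$. Let $\init(f)$ consist of $f(X_1,\dots,X_n)$ and the empty stack.

To find $\look(C,\sigma)$, perform pops, and pushes for positions in $\op(\fT(C))$, as long as possible.
This is deterministic and needs no knowledge of $P$ beyond $C$. By Lemma~\ref{lem:stack} it ends in a
stack $\sigma'$ with the same denotation. If $\sigma'$ is a single code with answer
$(B;s_0,\dots,s_{m-1})$, return $(B;(C,s_0),\dots,(C,s_{m-1}))$.

Otherwise $\sigma'$ asks for a position $w\notin\op(\fT(C))$. Either $w=\varepsilon$ or the parent of $w$ lies
in $V(\sigma')\subseteq\op(\fT(C))$. So $\fT(C)|_w$ is a variable $X_u$, and $\fT(P)|_w=\fT(P|_u)$. Return
the question $u$. Let $h$ be the composition of the morphisms belonging to all codes in $\sigma'$. It
maps $G_{\fT(P|_u)}$ to $G_{\fT(P)}$, and $g_{\fT(P|_u)}$ to $\den{\sigma'}_{\fT(P)}$. Put
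\[\mrg((C,\sigma),(D,\xi))=(C[u:=D],\,\sigma'\xi).\]
If $(D,\xi)$ is a $P|_u$-code, the concatenation $\sigma'\xi$ is a stack for $\fT(P)$ that denotes
$h(\den{\xi}_{\fT(P|_u)})$. It visits $V(\sigma')\cup wV(\xi)\subseteq\op(\fT(C[u:=D]))$, as required.
\end{proof}

\section{Structural languages}\label{sec:structural}

Suppose the arguments of each operator are divided, decidably, into \emph{active} and \emph{guarded}
ones. A position is \emph{active} if the path to it passes through active arguments only. The next
definition says that active subterms can run, and that guarded ones are not inspected.

\begin{definition}\label{df:structural}
$\fL$ is \emph{structural} if it has such a division, and a congruence $\equiv$ on processes that is a
strong barbed bisimulation, such that the following hold for reductions modulo $\equiv$.
\begin{description}
\item[Propagation.] From an operator $f$ and an active argument $i$ one can compute a term $F$ over
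  $X_1,\dots,X_n,Y$, with $Y$ at an active position, such that $P_i\rightarrow Q$ implies
  $f(\vec P)\rightarrow F[\vec P,Q]$. Moreover, each barb of $P_i$ is a barb of $f(\vec P)$.
\item[Uniformity.] From a term $E$ one can compute one of the following, using no variables beyond
  those of $E$:
  \begin{enumerate}
  \item[(i)] a term $E'$ with a variable at an active position, such that $E[\rho]\equiv E'[\rho]$ for
    all closed $\rho$;
  \item[(ii)] a set $B$ and finitely many terms $H_j$ such that, for all closed $\rho$, the set of barbs
    of $E[\rho]$ is $B$ and its reducts are exactly the $H_j[\rho]$.
  \end{enumerate}
\end{description}
\end{definition}

\begin{theorem}\label{thm:structural}
Each structural language has an effective lazy interpreter up to $\approx$, which is persistent if
the language is.
\end{theorem}
\begin{proof}
Identify processes up to $\equiv$. The states of $G_P$ are the finite reduction sequences starting
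in $P$. A sequence has the barbs of its last element, and reduces to its extensions by one step. The
sequence $g_P$ consisting of $P$ alone is strongly bisimilar to $P$.

A code is a tuple $s=(C;E_0,\dots,E_k)$, with $C$ a prefix and the $E_j$ terms over the variables of
$C$. It visits $\op(C)$. It is a $P$-code if $P=C[\rho]$ and $E_0[\rho],\dots,E_k[\rho]$ is a state of $G_P$,
which it then denotes. Let $\init(f)=(C;C)$ with $C=f(X_1,\dots,X_n)$. To find $\look(s)$, apply
Uniformity to $E_k$. In Case (ii) answer with $B$ and the codes $(C;E_0,\dots,E_k,H_j)$. In Case (i)
take a variable $X_u$ at an active position of $E'$ and ask $u$. It remains to define $h$ and $\mrg$.

\emph{Claim:} Let $Y$ occur at an active position of $E$, and let $Y'$ be a new variable. One can
compute a term $E^+$, over $Y'$ and the variables of $E$, with $Y'$ at an active position, such that
$\theta(Y)\rightarrow\theta(Y')$ implies $E[\theta]\rightarrow E^+[\theta]$ for all closed $\theta$.

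Use induction on the position. If $E=Y$, take $Y'$. If $E=f(K_1,\dots,K_n)$ and the position lies in
$K_i$, take $F[K_1,\dots,K_n,K_i^+]$ with $F$ given by Propagation. This proves the claim. The same
induction shows that the barbs of $\theta(Y)$ are barbs of $E[\theta]$.

Starting from $F_0=E'$ and $Y_0=X_u$, the claim yields terms $F_1,F_2,\dots$, where $F_j$ has the new
variable $Y_j$ at an active position and contains no later one. For a state $Q_0,\dots,Q_l$ of
$G_{P|_u}$, extend $\rho$ to $\theta$ by $\theta(Y_j)=Q_j$ for $j\geq1$, and let
\[h(Q_0,\dots,Q_l)=E_0[\rho],\dots,E_k[\rho],F_1[\theta],\dots,F_l[\theta].\]
This is well defined because $\equiv$ is a congruence. By the claim it is a reduction sequence and
$h$ is a morphism. Clearly $h(g_{P|_u})=\den{s}_P$. Finally, for $r=(D;D_0,\dots,D_l)$, let $\eta$ replace
$X_u$ by $D^u$ and $Y_j$ by $D_j^u$ for $j\geq1$, and put
\[\mrg(s,r)=(C[u:=D];\,E_0[\eta],\dots,E_k[\eta],F_1[\eta],\dots,F_l[\eta]).\]
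This code denotes $h(\den{r}_{P|_u})$ and visits $\op(C)\cup u\,\op(D)$.
\end{proof}

\subsection{Languages in GSOS format}

A GSOS rule \cite{BIM95} derives a transition $f(\vec X)\xrightarrow{c}F$ from finitely many positive
premises $X_i\xrightarrow{a}Y$, with distinct new variables $Y$, and from negative premises saying that
$X_i$ cannot do $b$. The term $F$ is built over these variables. Reductions are $\tau$-transitions.
Each constant has a computable set of barbs, and a process has the barbs of the constants at its
active positions.

\begin{proposition}\label{pr:gsos}
A GSOS language is structural if
\begin{enumerate}
\item only active arguments occur in premises;
\item for each active argument $i$ of $f$ one can compute a rule with sole premise
  $X_i\xrightarrow{\tau}Y$ and conclusion $f(\vec X)\xrightarrow{\tau}F$, where $Y$ is at an active position of $F$;
\item given $f$ and finite sets of initial actions for its active arguments, finitely many rules
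  apply, and their positive premises and conclusions can be computed.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\equiv$ be the identity. Propagation is Condition 2. If $E$ has a variable at an active position,
return $E$. Otherwise, by induction on $E$ and Conditions 1 and 3, one computes finitely many pairs
$(a,H)$ such that for each closed $\rho$ the transitions of $E[\rho]$ are exactly the
$E[\rho]\xrightarrow{a}H[\rho]$. Keep those with $a=\tau$, and read off the barbs from $E$.
\end{proof}
CCS meets these conditions; for $+$ one has $F=Y$. So does finitary CSP \cite{BHR84}, with its usual
operational semantics, finite synchronisation and concealment sets, finite renamings and guarded
recursive constants. Negative premises are allowed, so one may add broadcast communication in the
style of \cite{Pr95}. One may also add the priority operator of \cite{BBK86}, for any decidable order
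in which no action lies above $\tau$.

\subsection{Mobile and higher-order calculi}

\begin{proposition}\label{pr:mobile}
The following calculi, with replication and success constants, have effective and persistent lazy
interpreters up to $\approx$:
\begin{enumerate}
\item $\api$, and its extensions with any of output and $\tau$-prefixes, guarded mixed choice, matching
  in prefixes, polyadic messages \cite{SW01}, polyadic synchronisation \cite{CM03}, and inputs that
  consume several messages at once \cite{FG96};
\item the extensions of these calculi with the passing of processes \cite{SW01};
\item pure Mobile Ambients \cite{CG00}.
\end{enumerate}
\end{proposition}
\begin{proof}
The arguments of $|$, $\nu$, $!$ and of an ambient $n[\_]$ are active. All other operators, such as
messages and sums of prefixes, are \emph{guards}, and have guarded arguments only. Identifiers bound
by higher-order inputs count as constants. A process has barb $\omega$ if $\omega$ occurs at an active
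position. No reduction removes such an occurrence, so the calculi are persistent. Reduction is
generated from axioms by closure under active contexts and structural congruence. Barbs, reductions
and structural congruence are preserved by substitutions.

Since reductions apply substitutions to guarded subterms, I make these explicit \cite{ACCL91}. Write
the calculus with de Bruijn indices. A substitution $\varsigma$ is then given by finitely many names and
processes together with a shift. Add operators $E\{\varsigma\}$, in which $E$ is an active argument and the
processes listed in $\varsigma$ are guarded ones. Each process of the extended language evaluates to one of
the original calculus, whose barbs and reductions it inherits. Let $P\equiv Q$ if their values are
structurally congruent. The original calculus translates computably into the extended language, up
to strong bisimilarity. For instance, $(\nu z)X$ becomes $\nu(X\{\varsigma\})$, where $\varsigma$ sends $z$ to index $0$
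and shifts all other names. By Proposition~\ref{pr:pull} and Theorem~\ref{thm:structural} it suffices
that the extended language is structural.

For Propagation take $F=Y|{!X_1}$ for replication, and otherwise let $F$ be $f(\vec X)$ with $Y$ in place
of $X_i$. For $\_\{\varsigma\}$ this uses preservation under substitution.

For Uniformity, push all substitutions in $E$ inwards, composing them where they meet, until they are
applied to variables only. If a variable is now at an active position, we are in Case (i). Otherwise
all variables lie inside guards, and the barbs can be read off. From the active guards one computes
a bound $N$ on the number of guards and ambients that take part in one reduction. Unfold each active
replication $N$ times, innermost first, and move the active restrictions that are not under a
replication to the top. With de Bruijn indices this introduces further substitutions, but needs no
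test for freshness. A reduction uses at most $N$ copies of the body of any replication, and unused
copies can be folded back. Hence the reducts of each instance are, up to $\equiv$, those obtained by
applying one axiom to the guards and ambients now displayed. Whether an axiom applies depends on
those operators, and not on the guarded arguments. Its result is assembled from the arguments by
operators and substitutions. So these finitely many results serve as the terms $H_j$.
\end{proof}

\section{From interpreters to networks of register machines}\label{sec:net}

In this section and the next two, fix an effective lazy interpreter for $\fL$. The \emph{network}
$N(P)$ has a register machine, or \emph{node}, at each position of $P$. Its program depends only on
the operator at that position. Initially the root runs and no other node has been started. At any
time exactly one node runs. Registers initially hold $0$, and one register of each node is its
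\emph{buffer}. The instructions are as follows, where $\ell'$ and $\ell''$ are labels of instructions.
\begin{description}
\item[inc $x$.] Increment register $x$ and go to $\ell'$.
\item[test $x$.] If $x=0$ go to $\ell'$. Otherwise decrement $x$ and go to $\ell''$.
\item[start $i$.] Used with an empty buffer. Start child $i$, wait for a number from it, and go to $\ell'$.
\item[send $i$.] Used when neighbour $i$ is waiting for this node; neighbour $0$ is the parent. Move the
  content of the buffer to the buffer of that neighbour, which resumes. Wait for a number from it,
  and go to $\ell'$.
\item[offer $B$.] Either \emph{choose}: replace the content of the buffer by any smaller number and go
  to $\ell'$. Or, unless this node is the root, \emph{resign}: go to $\ell''$.
\end{description}
A reduction of $N(P)$ executes one instruction. The network has barbs $B$ when the running node is
at \textbf{offer}~$B$, and otherwise none. The system $N^+(P)$ is the same, except that each barb
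remains once it has been shown.

The first two instructions suffice for all partial computable functions \cite{Mk67}. As $\Omega$ and the
arity of $f$ are finite, the following can be compiled into a finite program, computably in $f$.
\begin{center}
\begin{tabular}{rl}
& $s:=\init(f)$\\
\textsf{Run}: & if $\look(s)$ is a question $u$: \ $s:=\mrg(s,\fetch(u))$; go to \textsf{Run}\\
& if $\look(s)=(B;s_0,\dots,s_{m-1})$: \ put $m$ in the buffer; \textbf{offer} $B$;\\
& \qquad on choosing $j$: \ $s:=s_j$; go to \textsf{Run}\\
& \qquad on resigning: \ $r:=s$; go to \textsf{Relay}\\
\textsf{Relay}: & send $r$ to the parent, and get back $u$; \ $r:=\fetch(u)$; go to \textsf{Relay}
\end{tabular}
\end{center}
Here $\fetch(iv)$ starts child $i$ if $v=\varepsilon$, and otherwise sends $v$ to child $i$. Its value is the
number that comes back.

\begin{lemma}\label{lem:net}
$N(P)\approx g_P$. If the interpreter is persistent, then also $N^+(P)\approx g_P$.
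\end{lemma}
\begin{proof}
A state of the network \emph{represents} a nonempty stack $\sigma=s_1\cdots s_d$ if
\begin{itemize}
\item exactly the nodes in $V(\sigma)$ have been started;
\item node $w_d$ is at \textsf{Run} with $s=s_d$;
\item the other nodes on the path from the root to $w_d$ wait in $\fetch$ for the next node on that
  path, where each $w_i$ has called it from \textsf{Run} with $s=s_i$, and the rest from \textsf{Relay};
\item all remaining nodes in $V(\sigma)$ wait at \textsf{Relay} for their parents.
\end{itemize}
The network first runs deterministically to a state representing $\init(f)$, with $f$ the head of $P$.
Consider a state representing $\sigma$.

Let $\look(s_d)$ be a question $u$. The nodes strictly between $w_d$ and $w_du$ belong to $w_dV(s_d)$,
so they wait at \textsf{Relay}. They pass the request down, and node $w_du\notin V(\sigma)$ is started.
Thus the network runs deterministically to a state representing the result of the push.

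Let $\look(s_d)$ be an answer. Then the network runs deterministically to an offer of the barbs of
$\sigma$. Each choice leads deterministically to a state representing the result of the corresponding
step. Resignation is possible iff $d\geq2$. After it, $s_d$ travels up to $w_{d-1}$, and the nodes that
send it end up waiting at \textsf{Relay}. This leads to a state representing the result of the pop.

Map each reachable state to the denotation of the stack last represented, or to $g_P$ if there is
none. After a choice, use the result of the corresponding step instead. Call choices proper and all
other reductions silent. The hypotheses of Lemma~\ref{lem:map} now follow from Lemma~\ref{lem:stack}.
For $N^+(P)$ one also needs that barbs shown earlier are barbs of the current image. This holds when
$G_P$ is persistent, since the image changes only by reductions.
\end{proof}

\section{Implementing networks in CCS}\label{sec:ccs}

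The delicate instruction is \textbf{offer}. It has unboundedly many outcomes, and one of them must be
selected in a single reduction. Discarding them one at a time would create partially committed
states, which in general are not bisimilar to any source state. I use a variant of the standard CCS
counter \cite{Mi89,Ta89} in which all cells compete for one action $\nm{pick}$. Write $E\frown F$ for
$(E[b/a]\mid F)\backslash\{b\}$, associating to the left, and define
\[\begin{array}{l@{\qquad}l}
Z=\nm{zero}.Z+\nm{inc}.(S\frown b.\co{ok}.Z) & W=b.\co{ok}.S+\nm{pick}.b.\co{ok}.H\\
S=\nm{dec}.\bar a.\nil+\nm{inc}.(S\frown W)+\nm{pick}.H & H=\nm{hit}.\bar a.\nil.
\end{array}\]
Let $R_0=Z$, and for $m>0$ let $R_m=S\frown W\frown\cdots\frown W\frown b.\co{ok}.Z$, with $m-1$ copies of
$W$. I identify $\nil\frown F$ with $F$ when $F$ can never perform $b$ or $\bar b$, as these are strongly
bisimilar. Then
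\[R_0\xrightarrow{\nm{zero}}R_0,\qquad R_m\xrightarrow{\nm{inc}}R_{m+1},\qquad
R_{m+1}\xrightarrow{\nm{dec}}\xrightarrow{\tau}\xrightarrow{\co{ok}}R_m.\]
Moreover, $R_m$ has $m$ transitions labelled $\nm{pick}$, each marking one of its $m$ cells. A marked
cell is removed by $\nm{hit}$ instead of $\nm{dec}$. Removing cells up to and including the marked
one leaves $R_j$, where $j$ is the number of cells below it. So the $\nm{pick}$-transitions correspond
to the numbers $j<m$.

Each register $x$ gets a copy $Z_x$ of $Z$ with its own six action names. Each instruction $\ell$ gets
the equations below. The actions refer to the register concerned, which in the last three cases is
the buffer.
\[\begin{array}{l@{\quad}l@{\quad}l}
\textbf{inc}: & A_\ell=\co{inc}.A_{\ell'}\\
\textbf{test}: & A_\ell=\co{zero}.A_{\ell'}+\co{dec}.\nm{ok}.A_{\ell''}\\
\textbf{start } i: & A_\ell=\bar t_i.A'_\ell & A'_\ell=c_i.\co{inc}.c_i.A'_\ell+e_i.A_{\ell'}\\
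\textbf{send } i: & A_\ell=\co{dec}.\nm{ok}.\bar c_i.\bar c_i.A_\ell+\co{zero}.\bar e_i.A'_\ell & A'_\ell=c_i.\co{inc}.c_i.A'_\ell+e_i.A_{\ell'}\\
\textbf{offer } B: & A_\ell=\sum_{\omega\in B}\omega+\co{pick}.A'_\ell+p.A_{\ell''} & A'_\ell=\co{dec}.\nm{ok}.A'_\ell+\co{hit}.\nm{ok}.A_{\ell'}
\end{array}\]
With $\ell_0$ the first instruction of the program for $f$, let
\[\fT_f=\Big(A_{\ell_0}~\Big|~\prod_x Z_x~\Big|~\prod_{i=1}^n t_i.\big(((\bar p.\nil\mid X_i)\backslash\{p\})[c_i/c_0,e_i/e_0]\big)\Big)\backslash L,\]
where $L$ consists of the action names of the registers and the $t_i,c_i,e_i$ for $i\geq1$.

\begin{lemma}\label{lem:ccs}
$\fT(P)\approx N(P)$.
\end{lemma}
\begin{proof}
The only unrestricted names of a translated process are $p$, $c_0$ and $e_0$. So the control process
of a node can synchronise only with its own registers, with the guards $t_i$ of its children, with
its neighbours, and with the $\bar p$ supplied by its parent.

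Consider a state in which the running node is about to execute $\ell$, each waiting node is at its
$A'$, and each register holding $m$ is $R_m$. Waiting nodes have empty buffers, and cannot move until
the neighbour they wait for sends to them. If $\ell$ is not an offer, there is a unique finite sequence
of reductions that executes it, showing no barbs before the next instruction. In the case of
\textbf{send}, each round moves one unit, the second $c_i$ holds the sender until the receiver has
incremented, and $e_i$ ends the transfer.

If $\ell$ is \textbf{offer} $B$ and the buffer holds $m$, the state has barbs $B$. It has one reduction on
$\nm{pick}$ for each $j<m$, followed by a unique finite sequence of reductions that leaves $j$ in the
buffer. It has a reduction on $p$ iff the node is not the root, for a node that has resigned makes no
further offers. It has no other reductions.

Call the first reduction in the execution of an instruction proper, and the others silent. Map each
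state to the network state reached by completing the instruction under way, if any. Then
Lemma~\ref{lem:map} applies.
\end{proof}

\section{Implementing networks in the asynchronous $\pi$-calculus}\label{sec:api}

Polyadic communication abbreviates the usual protocol \cite{HT91,Bo92}, with $c$ and $d$ reserved names:
\[\begin{array}{rcl}
\out{x}{y_1,\dots,y_n} &=& (\nu c)\big(\bar xc\mid c(d).(\bar dy_1\mid\cdots c(d).\bar dy_n\cdots)\big)\\
x(z_1,\dots,z_n).E &=& x(c).(\nu d)\big(\bar cd\mid d(z_1).(\cdots\bar cd\mid d(z_n).E\cdots)\big).
\end{array}\]
For $n=0$ these are $(\nu c)\bar xc$ and $x(c).E$. Arities will always match. The first reduction fixes the
two partners, and the remaining ones are private and deterministic.

A name $y$ represents $0$ in the presence of the server $!y(z,s).\out{z}{}$. It represents $m+1$ in the
presence of $!y(z,s).\out{s}{x}$, where $x$ represents $m$. Each such name has exactly one server.
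Instruction $\ell$ becomes a server $!\ell(\vec x).I_\ell$, whose parameters hold the registers. Below, $x$ is
the parameter for the register concerned, so binding $x$ anew updates that register.
\[\begin{array}{l@{\quad}l}
\textbf{inc}: & I_\ell=(\nu y)\big({!y(z,s).\out{s}{x}}\mid\out{\ell'}{\vec x\{y/x\}}\big)\\[2pt]
\textbf{test}: & I_\ell=(\nu z,s)\big(\out{x}{z,s}\mid z().\out{\ell'}{\vec x}\mid s(x).\out{\ell''}{\vec x}\big)\\[2pt]
\textbf{start } i: & I_\ell=\out{t_i}{q,\nm{up}_i,\nm{dn}_i}\mid\nm{up}_i(x).\out{\ell'}{\vec x}\\[2pt]
\textbf{send } i>0: & I_\ell=\out{\nm{dn}_i}{x}\mid\nm{up}_i(x).\out{\ell'}{\vec x}\\[2pt]
\textbf{send } 0: & I_\ell=\out{\nm{up}}{x}\mid\nm{dn}(x).\out{\ell'}{\vec x}\\[2pt]
\textbf{offer } B: & I_\ell=(\nu k,e)\Big(\out{e}{x}\mid{!e(y)}.(\nu z,s)\big(\out{y}{z,s}
   \mid s(x).(k().\out{\ell'}{\vec x}\mid\out{e}{x})\\
 & \hspace{9em}{}\mid z().(\out{k}{}\mid\prod_{\omega\in B}\omega\mid p().k().\out{\ell''}{\vec x})\big)\Big)
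\end{array}\]
Let
\[\fT_f=(\nu\vec n)\Big({!o(z,s).\out{z}{}}~\Big|~\out{\ell_0}{o,\dots,o}~\Big|~\prod_\ell{!\ell(\vec x).I_\ell}
 ~\Big|~{!\out{q}{}}~\Big|~\prod_{i=1}^n t_i(p,\nm{up},\nm{dn}).X_i\Big),\]
where $\vec n$ lists all free names of the body other than $p$, $\nm{up}$ and $\nm{dn}$.

\begin{lemma}\label{lem:api}
$\fT(P)\approx N^+(P)$.
\end{lemma}
\begin{proof}
The running node is represented by a message $\out{\ell}{\vec x}$, and a waiting node by an input on
$\nm{dn}$ or some $\nm{up}_i$. Starting child $i$ instantiates its three free names by $q$, $\nm{up}_i$ and
$\nm{dn}_i$. An instruction other than an offer is executed by a finite deterministic thread of
reductions, which ends with the message for the next instruction. The unused branch of a test waits
on a private name on which nothing is ever sent.

An offer with $m$ in the buffer first counts down deterministically, creating for each $j<m$ an input
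on the new name $k$ that continues with $j$. Only then does it release the barbs and the single
message on $k$. It also releases an input on $p$, which finds a partner iff the node is not the root,
and then yields one more input on $k$, for resignation. Consuming the message on $k$ selects one
outcome and disables the others for good. An input on $p$ left from an earlier offer may still be
served, but this happens at most once per offer and yields only such a disabled input. There are no
other reductions.

The proper reductions are the communications on $k$, and the communications on $\ell$ for instructions
other than offers. Map each state to the state of $N^+(P)$ reached by executing the instructions
whose proper reductions have occurred. Each barb present stems from an offer that has been reached,
so (a) holds. By the above, so does (b). In a state without silent reductions, either the message
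for an instruction other than an offer is pending, or an offer has been set up completely. In both
cases the barbs of all offers reached have been released, and all reductions of the network are
available. This gives (c), and Lemma~\ref{lem:map} applies.
\end{proof}

\section{The collapse of the expressiveness hierarchy}\label{sec:collapse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an effective interpreter, persistent in the case of $\api$, Lemmas~\ref{lem:net}--\ref{lem:api}
yield $\fT(P)\approx g_P\sim P$. Both translations are computable and use each $X_i$ once.

Conversely, CCS has an effective lazy interpreter up to $\approx$, by Proposition~\ref{pr:gsos} and
Theorem~\ref{thm:structural}. By Proposition~\ref{pr:mobile}, $\api$ has one that is also persistent.
These are interpreters up to $\sim$ as well, and Proposition~\ref{pr:pull} transfers them to $\fL$.
\end{proof}

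\begin{corollary}\label{cor:collapse}
The following hold for computable translations valid up to $\approx$.
\begin{enumerate}
\item Every structural language, and every calculus of Proposition~\ref{pr:mobile}, translates into CCS
  and into CSP. In particular CCS, CSP and all their structural extensions are equally expressive.
\item Every persistent structural language, and every calculus of Proposition~\ref{pr:mobile}, translates
  into $\api$. In particular Mobile Ambients do, and so do CCS and CSP when choice is guarded. All the
  $\pi$-calculi of Proposition~\ref{pr:mobile} are equally expressive.
\end{enumerate}
\end{corollary}
\begin{proof}
For the targets CCS and $\api$, combine Theorem~\ref{thm:main} with Section~\ref{sec:structural}. For the
target CSP, note that each restriction in Section~\ref{sec:ccs} has the form $(E\mid F)\backslash L$, where $E$
and $F$ can synchronise on names in $L$ only, and there are no other synchronisations. In $\fT_f$ take
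$E=A_{\ell_0}$. In no reachable state do $E$ and $F$ offer a name of $L$ with the same polarity. Identify
names with their complements. Replace each $(E\mid F)\backslash L$ by the CSP parallel composition that
synchronises on $L$, followed by concealment of $L$. Replace the remaining $|$ by interleaving, and $+$
by external choice. As all summands are visible prefixes or success constants, this changes neither
reductions nor barbs.
\end{proof}

The two classes differ. A process of $\api$ equivalent to $\omega+\tau.\nil$ would have to show $\omega$ and then
reach a state without weak barbs, which persistence forbids. By Theorem~\ref{thm:main}, the
withdrawal of barbs is all that separates CCS from $\api$.

The translations into CCS of the calculi of Propositions~\ref{pr:gsos} and~\ref{pr:mobile} can also
respect finitely many ordinary barbs, given by the ability to perform a visible action $a$. The
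algorithms for Uniformity compute these as well. Add a summand $a.\nil$ to each offer that lists such a
barb, and restrict these actions around each $X_i$. Then only the root shows them. At the root the
stack is a single code, so the proofs do not need the morphisms to preserve them.

\section{Languages without a lazy interpreter}\label{sec:sep}

The existence of an interpreter has a consequence that is easy to test.

\begin{proposition}\label{pr:seq}
Let $\fL$ have a translation into CCS or $\api$, not necessarily computable, that preserves and reflects
weak barbs. Let $C$ be a prefix. Either all instances of $C$ have the same weak barbs, or $C$ has a
variable $X_u$ such that, for each instance $P$, every weak barb of $P|_u$ is a weak barb of $P$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:pull}, $\fL$ has a lazy interpreter up to equality of weak barbs. Consider the
stacks reachable from the empty one by moves that push positions in $\op(C)$ only. They are the same
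for all instances $P$. If none of them asks for a position outside $\op(C)$, they are all the reachable
stacks, and by Lemma~\ref{lem:stack} all instances have the same weak barbs. Otherwise one of them,
$\sigma$, asks for the position of a variable $X_u$. For each instance $P$, the morphisms belonging to $\sigma$
compose to one that sends $g_{P|_u}$ to $\den{\sigma}_P$. Since $g_P\Rightarrow\den{\sigma}_P$, the second
alternative holds.
\end{proof}

\begin{example}\label{ex:if}
Let $\apif$ extend $\api$ with the guard $\ite{x=y}{E}{F}$, which reduces to $E$ if $x$ and $y$ are the same
name, and to $F$ otherwise. Take $C=(\nu x)(\bar xa\mid x(b).X)$ and $Q=\ite{a=b}{\nil}{\omega}$. Both $C[\omega]$ and
$Q$ have the weak barb $\omega$, but $C[Q]$ does not. So both alternatives fail, and $\apif$ translates into
neither CCS nor $\api$.
\end{example}

\begin{example}
Extend CCS with the priority operator $\Theta$, which passes on barbs and allows a transition only if
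its argument has none of higher priority. Suppose $a>\tau$, and let $Q=\tau.\omega+a.\nil$. Both $\Theta(\tau.\omega)$
and $Q$ have the weak barb $\omega$, but $\Theta(Q)$ does not. Together with Proposition~\ref{pr:gsos} this gives
an exact boundary: for a decidable order, the extension translates into CCS iff no action has
priority over $\tau$.
\end{example}

\section{With mismatch every effective calculus can be encoded}\label{sec:top}

Laziness is needed because a translated subterm cannot find out that it is not the whole program.
With mismatch it can.

Call a language \emph{effective} if from a process one can compute its barbs and a finite list of
reducts that contains each reduct up to strong bisimilarity. Call it \emph{nominal} if its operators
have the form $f(a_1,\dots,a_k)$, with the $a_j$ names, subject to two conditions. The \emph{shape} $f$
computably determines $k$, the arity, and which $a_j$ bind in which arguments. Furthermore,
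$\alpha$-conversion and bijective renaming preserve $\approx$. Any language can be regarded as nominal, with
$k=0$.

Gorla's criteria \cite{Go10} refer to an equivalence $\asymp$ on the target language. They are:
\begin{enumerate}
\item \emph{compositionality}, with contexts that use each hole once but may depend on the free names
  of the arguments;
\item \emph{name invariance}: the translation commutes with substitutions of names, modulo a fixed
  renaming policy, and up to $\asymp$ for non-injective substitutions;
\item \emph{operational correspondence}: $P\Rightarrow P'$ implies $\fT(P)\Rightarrow\asymp\fT(P')$, and
  $\fT(P)\Rightarrow Q$ implies $P\Rightarrow P'$ and $Q\Rightarrow\asymp\fT(P')$ for some $P'$;
\item \emph{divergence reflection}: if $\fT(P)$ has an infinite reduction sequence, then so has $P$;
\item \emph{success sensitiveness}: $P$ and $\fT(P)$ have the same weak barbs.
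\end{enumerate}

\begin{theorem}\label{thm:top}
Every effective and persistent nominal language has a computable translation into $\apif$ that is
valid up to $\approx$. It satisfies Gorla's five criteria, with $\asymp$ weak early bisimilarity respecting
success.
\end{theorem}
\begin{proof}
Embed the source names in the target names, keeping infinitely many reserved for the translation.
Represent finite binary trees with names at some leaves in the same way as numbers. The server at
$c$ is one of
\[!c(l,m,n).\out{l}{},\qquad !c(l,m,n).\out{m}{a},\qquad !c(l,m,n).\out{n}{c',c''},\]
for an empty leaf, a leaf holding $a$, and a pair. Instructions that build and inspect trees are
implemented like \textbf{inc} and \textbf{test}. The names in two leaves are compared by a conditional.

Consider an $n$-ary operator $f(\vec a)$. Take a reserved name $b_j$ for each binding parameter $a_j$. Let
$\vec a_i$ be the parameters that bind in argument $i$, and $\vec b_i$ the corresponding reserved names. Let
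$D(c)$ consist of the finitely many servers, with auxiliary names restricted, that make $c$ represent
a list of the following items: a tree coding the shape $f$; the parameters, with $b_j$ for each
binder $a_j$; and the trees represented by $c_1,\dots,c_n$. Translate the operator into
\[\begin{array}{l}
(\nu\vec b,c_1,\dots,c_n)\Big(\prod_{i=1}^n(\nu t)\big(\out{t}{c_i,c_i,\vec b_i}\mid t(p,q,\vec a_i).X_i\big)\\[3pt]
\hspace{8em}\Big|~\ite{p=q}{D(p)}{(\nu c)(D(c)\mid U(c))}\Big).
\end{array}\]
In $\fT(P)$ the reserved names $p$ and $q$ are distinct at the root, and are identified in each proper
subterm before it is released. So proper subterms only install their servers. The root runs $U(c)$,
where $c$ represents the syntax tree of an $\alpha$-variant of $P$.

The process $U(c)$ is a sequential program with sole free name $c$. It traverses the tree and numbers
the names in order of first occurrence. This yields the number of a process $P^\circ$ that differs from
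$P$ by $\alpha$-conversion and bijective renaming. Starting from $P^\circ$, it then repeatedly computes the barbs
and the list of reducts of the current process, and selects a reduct by an offer. Offers are
implemented as in Section~\ref{sec:api}, without the input for resignation.

Installing the servers takes finitely many reductions, none of which competes with another. A query
to a server not yet installed waits for it. So all schedules yield the same $P^\circ$. Map each state
to the current source process, initially $P^\circ$, in the system that has only the listed reductions.
That system is strongly bisimilar to the source. With the selections as proper reductions, and using
persistence, Lemma~\ref{lem:map} gives $\fT(P)\approx P^\circ\approx P$.

Criterion 1 holds by construction. Free source names are merely copied, and bound ones are bound in
the same arguments as before. So $\fT$ commutes with all substitutions of source names up to
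$\alpha$-conversion, which is Criterion 2. No free name of $\fT(P)$ is ever used as a channel. Hence $\fT(P)$ and
its derivatives have $\tau$-transitions only, and on them $\approx$ implies $\asymp$. If $P\Rightarrow P'$, then
$\fT(P)\Rightarrow Q\approx P'\approx\fT(P')$ for some $Q$. If $\fT(P)\Rightarrow Q$, then $P\Rightarrow P'$ for some $P'$ with
$Q\approx P'\approx\fT(P')$. This is Criterion 3, and the last two follow from $\fT(P)\approx P$.
\end{proof}
As $\apif$ is itself effective and persistent, it is a most expressive language of that kind. By
Example~\ref{ex:if} it lies strictly above $\api$.

\section{Related work: expressive completeness}\label{sec:rel1}

De Simone \cite{dS85} proved {\sc Meije} complete for the operators in his format, and van Glabbeek
\cite{vG94} obtained effective versions with a dialect of ACP as target. Roscoe \cite{Ro15} showed
that CSP expresses all operators that promote $\tau$-steps of running arguments, do not clone them and
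have no negative premises, and that adding priority lifts the last restriction. These theorems
preserve labelled behaviour, which Theorem~\ref{thm:main} does not. In return, Theorem~\ref{thm:main} has
targets with handshaking only, covers mobile and higher-order sources, and has a converse that
applies to arbitrary languages. The Propagation condition descends from the patience rules of Bloom
\cite{Bl95} and from Roscoe's promotion of $\tau$.

The choice of equivalence matters. There is no translation from CSP into CCS that is correct up to a
divergence-sensitive labelled weak bisimilarity \cite{vG12}, and none from $\api$ into CCS that is valid
up to strong barbed bisimilarity \cite{vG22}.

Baeten, Luttik and van Tilburg \cite{BLT13}, and Luttik and Yang \cite{LY}, implement reactive Turing
machines in process calculi up to divergence-preserving branching bisimilarity. Those results concern
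single processes rather than operators. Ciobanu and Zakharov \cite{CZ07} encode ambients by placing
a universal $\pi$-process next to a description of the term. The idea of coordinators arranged along the
syntax tree appears in Palamidessi \cite{Pa03}, and in the encoding of mixed choice by Peters and
Nestmann \cite{PN12}. Letting alternatives compete for one message is a standard device in choice
encodings \cite{NP00}. The ingredient added here is the handing over of a running interpreter.

Priorities were separated from CCS and the $\pi$-calculus under other assumptions in
\cite{VBG09,BPT10}. The argument of Banti, Pugliese and Tiezzi \cite{BPT10} is closest to
Proposition~\ref{pr:seq}. It requires a process without visible actions to be translated into one
without visible actions, which rules out a reserved name such as $p$. Proposition~\ref{pr:seq} itself is
an analogue of the link between error propagation and sequentiality found by Cartwright and Felleisen
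\cite{CF92}.

\section{Related work: the criteria of Gorla}\label{sec:rel2}

With $\approx$ in the r\^ole of $\asymp$, the translations of Corollary~\ref{cor:collapse} meet all of Gorla's
criteria except name invariance. That criterion fails because names are coded as numbers. So a proof
that one of these sources cannot be encoded in the corresponding target must use name invariance, a
different $\asymp$, or some further requirement. For the target $\apif$, Theorem~\ref{thm:top} shows that name
invariance does not help either. This accounts for the additional hypotheses under which separation
results are proved, such as restrictions on the translation of parallel composition, or an
equivalence that is sensitive to single reductions \cite{Pa03,Go10}.

Van Glabbeek \cite[Section~19]{vG18} asks whether any encodability result in Gorla's sense is lost when
contexts may no longer depend on free names. For the sources and targets of
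Corollary~\ref{cor:collapse} none is. In general some are. Extend $\api$ with an operator $f$ such that
$f(P)$ has no reductions, and has barb $\omega$ iff $P$ has a free name. Translate $f(P)$ into
$(\nu z)z(y).\fT(P)$, with $z$ and $y$ fresh, in parallel with $\omega$ if $P$ has a free name. Leave the other
operators unchanged. This meets Gorla's criteria. Yet $f(\bar xy)$ has the weak barb $\omega$ and $f(\omega)$ does
not, so by Proposition~\ref{pr:seq} no name-independent translation exists.

It remains open which languages have a name-invariant translation into the $\pi$-calculus with matching
but without mismatch, and which have a translation that preserves distribution.

\begin{thebibliography}{99}\small
\bibitem{ACCL91} M. Abadi, L. Cardelli, P.-L. Curien \& J.-J. L\'evy (1991): Explicit substitutions. \emph{J. Functional Programming} 1(4).
\bibitem{BBK86} J.C.M. Baeten, J.A. Bergstra \& J.W. Klop (1986): Syntax and defining equations for an interrupt mechanism in process algebra. \emph{Fundamenta Informaticae} 9(2).
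\bibitem{BLT13} J.C.M. Baeten, B. Luttik \& P. van Tilburg (2013): Reactive Turing machines. \emph{Information and Computation} 231.
\bibitem{BPT10} F. Banti, R. Pugliese \& F. Tiezzi (2010): A criterion for separating process calculi. \emph{Proc.\ EXPRESS 2010}. arXiv:1011.6430.
\bibitem{Bl95} B. Bloom (1995): Structural operational semantics for weak bisimulations. \emph{Theoretical Computer Science} 146.
\bibitem{BIM95} B. Bloom, S. Istrail \& A.R. Meyer (1995): Bisimulation can't be traced. \emph{J. ACM} 42(1).
\bibitem{Bo92} G. Boudol (1992): Asynchrony and the $\pi$-calculus. Research Report 1702, INRIA.
\bibitem{Br18} L. Brodo (2018): On the expressiveness of $\pi$-calculus for encoding mobile ambients. \emph{Mathematical Structures in Computer Science} 28.
\bibitem{BHR84} S.D. Brookes, C.A.R. Hoare \& A.W. Roscoe (1984): A theory of communicating sequential processes. \emph{J. ACM} 31(3).
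\bibitem{CM03} M. Carbone \& S. Maffeis (2003): On the expressive power of polyadic synchronisation in $\pi$-calculus. \emph{Nordic J. Computing} 10(2).
\bibitem{CG00} L. Cardelli \& A.D. Gordon (2000): Mobile ambients. \emph{Theoretical Computer Science} 240(1).
\bibitem{CF92} R. Cartwright \& M. Felleisen (1992): Observable sequentiality and full abstraction. \emph{Proc.\ POPL 1992}.
\bibitem{CZ07} G. Ciobanu \& V.A. Zakharov (2007): Encoding mobile ambients into the $\pi$-calculus. \emph{Perspectives of Systems Informatics}, Springer.
\bibitem{FG96} C. Fournet \& G. Gonthier (1996): The reflexive CHAM and the join-calculus. \emph{Proc.\ POPL 1996}.
\bibitem{vG94} R.J. van Glabbeek (1994): On the expressiveness of ACP. \emph{Proc.\ ACP 1994}, Springer.
\bibitem{vG12} R.J. van Glabbeek (2012): Musings on encodings and expressiveness. \emph{Proc.\ EXPRESS/SOS 2012}. arXiv:1208.2750.
\bibitem{vG18} R.J. van Glabbeek (2018): A theory of encodings and expressiveness. arXiv:1805.10415. Extended abstract in \emph{Proc.\ FoSSaCS 2018}.
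\bibitem{vG22} R.J. van Glabbeek (2022): Comparing the expressiveness of the $\pi$-calculus and CCS. arXiv:2203.11519.
\bibitem{GLT09} R.J. van Glabbeek, B. Luttik \& N. Tr\v{c}ka (2009): Branching bisimilarity with explicit divergence. \emph{Fundamenta Informaticae} 93(4).
\bibitem{Go10} D. Gorla (2010): Towards a unified approach to encodability and separation results for process calculi. \emph{Information and Computation} 208(9).
\bibitem{HWPN15} M. Hatzel, C. Wagner, K. Peters \& U. Nestmann (2015): Encoding CSP into CCS. \emph{Proc.\ EXPRESS/SOS 2015}. Extended version arXiv:1508.01127.
\bibitem{HT91} K. Honda \& M. Tokoro (1991): An object calculus for asynchronous communication. \emph{Proc.\ ECOOP 1991}.
\bibitem{LY} B. Luttik \& F. Yang: The $\pi$-calculus is behaviourally complete and orbit-finitely executable. arXiv:1410.4512.
\bibitem{Mi89} R. Milner (1989): \emph{Communication and Concurrency}. Prentice Hall.
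\bibitem{Mk67} M. Minsky (1967): \emph{Computation: Finite and Infinite Machines}. Prentice Hall.
\bibitem{NP00} U. Nestmann \& B.C. Pierce (2000): Decoding choice encodings. \emph{Information and Computation} 163(1).
\bibitem{Pa03} C. Palamidessi (2003): Comparing the expressive power of the synchronous and asynchronous $\pi$-calculi. \emph{Mathematical Structures in Computer Science} 13(5).
\bibitem{PN12} K. Peters \& U. Nestmann (2012): Is it a ``good'' encoding of mixed choice? \emph{Proc.\ FoSSaCS 2012}. Technical report arXiv:1201.1410.
\bibitem{Pr95} K.V.S. Prasad (1995): A calculus of broadcasting systems. \emph{Science of Computer Programming} 25.
\bibitem{Ro15} A.W. Roscoe (2015): The expressiveness of CSP with priority. \emph{ENTCS} 319, pp.\ 387--401. See also: On the expressiveness of CSP, draft, 2011.
\bibitem{SW01} D. Sangiorgi \& D. Walker (2001): \emph{The $\pi$-calculus: A Theory of Mobile Processes}. Cambridge University Press.
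\bibitem{dS85} R. de Simone (1985): Higher-level synchronising devices in {\sc Meije}-SCCS. \emph{Theoretical Computer Science} 37.
\bibitem{Ta89} D. Taubner (1989): \emph{Finite Representations of CCS and TCSP Programs by Automata and Petri Nets}. LNCS 369, Springer.
\bibitem{VBG09} C. Versari, N. Busi \& R. Gorrieri (2009): An expressiveness study of priority in process calculi. \emph{Mathematical Structures in Computer Science} 19(6).
\end{thebibliography}

\end{document}
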